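# Crossing probabilities of critical systems determine the polygon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flores, Simmons, Kleban, and Ziff predicted a formula for the crossing probabilities of critical random cluster, Potts, and loop-gas models inside a $2N$-sided polygon. According to it, conformally equivalent polygons have equal crossing probabilities. In this article, we prove that the formula is invertible, so the converse also holds. For every $N\ge2$ and every SLE parameter $\kappa\in(0,8)$, we exhibit $2N-2$ crossing patterns whose relative weights are global real-analytic coordinates on the space of conformal polygons. We also find the exact range of these coordinates: it is cut out by $N-2$ quadratic inequalities that do not depend on $\kappa$. The proof rests on a new comparison principle for the null-state equations, which requires no FKG inequality.

## I. Introduction

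Cardy's formula [1, 2] gives the probability that a critical percolation cluster crosses a conformal rectangle. It is strictly monotone in the aspect ratio, so the crossing probability and the conformal shape determine each other.

A $2N$-sided polygon has $2N-3$ conformal moduli and $C_N=(2N)!/N!(N+1)!$ crossing patterns. A pattern, or *connectivity*, is a pairing of the vertices by $N$ disjoint arcs. Flores, Simmons, Kleban, and Ziff [3] predicted that, under the side-alternating boundary condition (BC) $\vartheta$, the connectivity $\varsigma$ has probability

$$P_{\varsigma|\vartheta}=n^{l_{\varsigma,\vartheta}}\frac{\Pi_\varsigma}{\mathcal F_\vartheta},\qquad \mathcal F_\vartheta=\sum_\varsigma n^{l_{\varsigma,\vartheta}}\Pi_\varsigma,\qquad n=-2\cos(4\pi/\kappa),\quad \kappa\in(8/3,8).\tag{1}$$

Here $\Pi_\varsigma$ is the *crossing weight*, or pure SLE$_\kappa$ partition function, and $l_{\varsigma,\vartheta}$ counts the loops formed by joining $\varsigma$ to $\vartheta$. We ask whether these probabilities determine the polygon, and which values they can take.

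### A. The direct and inverse problems: a survey of known results

The crossing weights were constructed and shown to be positive in [4–9]. Formula (1) is now a theorem for triangular-lattice site percolation (see section 1.1 of [9]), the Ising model [10], and the FK-Ising model [11]. For conformal loop ensembles, it was obtained for $N=2$ in [12] and for $8/3<\kappa<4$ in section 4.2 of [13]. Recent preprints establish conformal invariance of square-lattice random cluster models with $1\le Q\le4$ [14, 15] and give series for the hexagon weights [16].

These works pass from the polygon to the probabilities. In the opposite direction, we know of only special cases. For $N=2$, the weights are hypergeometric functions of one variable. For $\kappa=4$, they are linearly equivalent to explicit products [6], from which one can read off the cross-ratios. At the endpoint $\kappa=8$, they are built from hyperelliptic periods [17], and uniqueness is akin to Torelli's theorem. We are not aware of an earlier uniqueness result for any other $\kappa$ when $N\ge3$, even for percolation in a hexagon.

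### B. Objectives and organization

Our main result, theorem 1, strengthens the conformal invariance in (1) to an equivalence, and it solves the inverse problem with both existence and uniqueness. It is a theorem about the right side of (1), so it applies to a lattice model whenever (1) does. We prove no new lattice convergence.

Section II states the results step by step. Section III determines how the crossing weights behave when the polygon pinches. Section IV proves the comparison principle, and section V deduces theorem 1. Section VI treats the rectangle and the hexagon. The appendix contains three analytic lemmas, which use only the known facts listed in section II.

We borrow several ideas. The doubling of variables in section IV comes from the theory of viscosity solutions [18]. The scaling argument in section V is the classical uniqueness proof for equilibria with gross substitutes [19]. The appendix uses the reduction of the Knizhnik-Zamolodchikov (KZ) equations to null-state equations in [20]. For irrational $\kappa$, asymptotics under a single pinch are studied in [21]; we need them for all $\kappa$ and for simultaneous pinches.

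## II. Inversion of the formula for crossing probability

**1. Polygons.** We fix $\kappa\in(0,8)$ and set $h=(6-\kappa)/2\kappa$. A conformal map onto the upper half-plane sends the vertices to a point of $\Omega=\{x_1<\dots<x_{2N}\}$. We let $\mathcal M_N$ be $\Omega$ modulo Möbius maps, and we read indices modulo $2N$. With $x_{kj}=x_k-x_j$ and $a,b,c,d$ in cyclic order, we set

$$\chi_{abcd}=\frac{x_{cb}\,x_{da}}{x_{ba}\,x_{dc}}\in(0,\infty).$$

Its derivatives are positive in $x_a,x_c$ and negative in $x_b,x_d$.

**2. Crossing weights.** We let $\mathcal S_N$ be the space of functions $F$ on $\Omega$ that are Möbius covariant with weight $h$ at each point, are bounded by $C\prod_{j<k}\max(x_{kj},x_{kj}^{-1})^p$ for some $C$ and $p$, and satisfy

$$\mathcal D_jF:=\Bigg[\frac\kappa4\partial_j^2+\sum_{k\ne j}\bigg(\frac{\partial_k}{x_k-x_j}-\frac h{(x_k-x_j)^2}\bigg)\Bigg]F=0,\qquad 1\le j\le2N.\tag{2}$$

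We use the following known facts.

- **(a)** $\dim\mathcal S_N=C_N$, and the crossing weights form a basis [4].
- **(b)** As $x_j,x_{j+1}\to\xi$, the product $x_{j+1,j}^{2h}\Pi_\varsigma$ tends to $\Pi_{\varsigma\setminus\{j,j+1\}}$ if $\{j,j+1\}\in\varsigma$, and to zero otherwise. Here $\Pi_\emptyset=1$ [4, 9].
- **(c)** Every $\Pi_\varsigma$ is positive. It is covariant under all Möbius maps of the half-plane, provided that we relabel $\varsigma$ when the map rotates the points [6–9].

**3. The distinguished connectivities.** For $1\le i\le N$, we let $\rho_i$ consist of the arcs

$$\{j,\,2N+1-j\}\ \ (1\le j<i),\qquad \{i,\,i+1\},\qquad \{j,\,2N+3-j\}\ \ (i+2\le j\le N+1).$$

We write $\bar\jmath=2N+2-j$ for the reflection fixing the vertices $1$ and $N+1$, and $\bar\rho_i$ for the reflection of $\rho_i$. Because $\bar\rho_1=\rho_N$ and $\bar\rho_N=\rho_1$, the set $\mathcal R$ of all $\rho_i$ and $\bar\rho_i$ has $2N-2$ elements.

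**4. The range.** We let $\mathcal K_N$ be the set of positive vectors $(w_\varsigma)_{\varsigma\in\mathcal R}$, modulo a common factor, such that

$$w_{\rho_i}w_{\bar\rho_i}>w_{\rho_1}w_{\rho_N}\qquad\text{for }1<i<N.\tag{3}$$

**5. The inversion theorem.**

> **Theorem 1.** For every $\kappa\in(0,8)$ and $N\ge2$, the map
> $$\Phi:\ x\longmapsto\big[\Pi_\varsigma(x)\big]_{\varsigma\in\mathcal R}$$
> is a real-analytic diffeomorphism from $\mathcal M_N$ onto $\mathcal K_N$.

For $\kappa\in(8/3,8)$ and any one BC $\vartheta$, formula (1) gives $\Phi=[\,n^{-l_{\varsigma,\vartheta}}P_{\varsigma|\vartheta}\,]_{\varsigma\in\mathcal R}$. This has three consequences.

- Two polygons with labeled vertices have the same crossing probabilities if and only if they are conformally equivalent.
- All $C_N$ crossing probabilities, under every BC, are analytic functions of $2N-3$ ratios of them. Fewer ratios cannot suffice, because $\dim\mathcal M_N=2N-3$.
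- These ratios obey (3) and no other constraint.

**6. Monotonicity.** A *switch* is a pair of connectivities $(\alpha,\beta)$ with four *core* vertices $a,b,c,d$ in cyclic order such that:

- $\alpha$ contains $\{a,b\}$ and $\{c,d\}$, while $\beta$ contains $\{b,c\}$ and $\{d,a\}$;
- between consecutive core vertices, both have the same *nest*, meaning a possibly empty family of concentric arcs.

The *block* $A$ consists of $a$ and the nearer half of the vertices of each adjacent nest. We define $B,C,D$ likewise and call the nests $AB$, $BC$, $CD$, $DA$. We set $\sigma_j=1$ on $A\cup C$ and $\sigma_j=-1$ on $B\cup D$.

> **Theorem 2.** For every $\kappa\in(0,8)$, every switch, and every vertex $j$, we have $\sigma_j\,\partial_j(\Pi_\alpha/\Pi_\beta)>0$ on $\Omega$.

## III. Crossing weights of pinched polygons

### A. The compactified space of polygons

We embed $\mathcal M_N$ in a product of intervals $[0,\infty]$ by means of all cross-ratios, and we let $\overline{\mathcal M}_N$ be its closure. Forgetting vertices is then continuous. This closure is the associahedron, and we recall its standard description [22].

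The boundary is a union of faces $F_I=F_{I^c}$, where $I$ is a set of cyclically consecutive vertices with $2\le|I|\le2N-2$. The face $F_I$ is the closure of the set of limits $x^0$, as $\epsilon\downarrow0$, of configurations

$$x^\epsilon_j=\xi+\epsilon y_j\quad(j\in I),\qquad x^\epsilon_k=z_k\quad(k\notin I).\tag{4}$$

A cross-ratio equals $0$ or $\infty$ exactly on the faces that split its vertices into two pairs. On $F_I$, a cross-ratio with three vertices in $I$ does not depend on which vertex of $I^c$ is the fourth.

Charts are indexed by maximal families $T$ of such sets $I\not\ni2N$ that are pairwise nested or disjoint. The coordinates $t\in[0,\infty)^T$ are given by

$$x_1=0,\qquad x_{2N}=\infty,\qquad x_{j+1}-x_j=\prod_{I\in T:\ j,j+1\in I}t_I\quad(j\le 2N-2).\tag{5}$$

These charts cover $\overline{\mathcal M}_N$, and $F_I=\{t_I=0\}$.

We remove the covariance of the weights by setting

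$$\hat\Pi_\varsigma=\Pi_\varsigma/G,\qquad G=\prod_{j<k}x_{kj}^{\,2h(-1)^{k-j}}.$$

Then $\hat\Pi_\varsigma$ is a function on $\mathcal M_N$, equal to one if $N=1$. By lemma A2, on every bounded part of a chart it is a finite sum

$$\hat\Pi_\varsigma=\sum_{s,m}f_{s,m}(t)\prod_{I\in T}t_I^{s_I}(\log t_I)^{m_I},\tag{6}$$

with real $s_I$, integers $m_I\ge0$, and $f_{s,m}$ analytic up to the faces. Distinct monomials in powers and logarithms are linearly independent. So if (6) has a finite limit as $t_J\downarrow0$ for all positive values of the other coordinates, then its series contains no monomial that is unbounded as $t_J\downarrow0$. We then call (6) *tame at $J$*. It is continuous near any point at which it is tame at every vanishing coordinate.

### B. Factorization

We say that $\varsigma$ *cuts* $I$ once for each arc that joins $I$ to $I^c$. We let $\varsigma|I$ consist of the arcs with at least one endpoint in $I$, and we evaluate $\hat\Pi_{\varsigma|I}$ at the endpoints of these arcs. We set

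$$E_I=\begin{cases}\hat\Pi_{\varsigma|I}\,\hat\Pi_{\varsigma|I^c},&\text{if $\varsigma$ cuts $I$ at most once},\\0,&\text{otherwise}.\end{cases}$$

**Proposition 3.** *The function $\hat\Pi_\varsigma$ extends continuously to $\overline{\mathcal M}_N$ and equals $E_I$ on $F_I$. The sum $\sum_\varsigma\hat\Pi_\varsigma$ is positive everywhere. Also, $\hat\Pi_\varsigma(x)>0$ if $\varsigma$ cuts at most once every $I$ with $x\in F_I$.*

*Proof.* We use induction on $N$. Both positivity claims follow inductively from the factorization, because on $F_I$ the sum over $\varsigma$ is the product of the two smaller sums.

By induction, $E_I$ is continuous on $\overline{\mathcal M}_N$, and

$$E_I=E_J\quad\text{on }F_I\cap F_J\quad\text{for }J\subsetneq I.\tag{7}$$

Indeed, both sides vanish unless $\varsigma$ cuts each of $I$ and $J$ at most once. In that case, both equal $\hat\Pi_{\varsigma|J}\hat\Pi_{\varsigma'}\hat\Pi_{\varsigma|I^c}$, where $\varsigma'$ consists of the arcs contained in neither $J$ nor $I^c$.

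It suffices to prove, for each $I\not\ni2N$ and each family (4), that

$$\hat\Pi_\varsigma(x^\epsilon)-E_I(x^0)\longrightarrow0.\tag{8}$$

For then (6) is tame at every face. We use a second induction, on $|I|$. The case $|I|=2$ is fact (b).

Suppose that $|I|\ge3$ and that (8) fails. By (6), its left side has an expansion in powers of $\epsilon$ and $\log\epsilon$, which we may differentiate in the other variables. Let $u\,\epsilon^\nu(\log\epsilon)^m$ be the leading term whose coefficient is not identically zero, so $\nu\le0$. Fix $\xi$ and $z$ so that $u=u(y)$ is not identically zero. This function is translation invariant and homogeneous of degree $\nu$. We restrict it to the simplex $\Sigma$ on which the first and last $y_j$ are $0$ and $1$.

*Boundary values.* If $y\to\partial\Sigma$, then a subsequence of $x^0$ converges to a point of $F_I\cap F_J$ with $J\subsetneq I$. In a chart around this point, only coordinates $t_K$ with $K\subseteq I$ vanish. The second induction gives tameness at all $K\subsetneq I$, so

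$$(\hat\Pi_\varsigma-E_I)\big/\big(t_I^\nu(\log t_I)^m\big)$$

extends continuously to the point. On $F_J$ the numerator is $E_J-E_I$, so (7) shows that the value there is zero. The ratio $t_I/\epsilon$ has a positive finite limit. Hence $u\to0$ at $\partial\Sigma$.

*Interior equation.* Let $G_I(y)$ be the product $G$ restricted to $I$. The leading order of (2) shows that $G_Iu$ solves the null-state equations in the variables of $I$ alone. Another solution is the sum $Z_I$ of all crossing weights on these points, with one more point sent to infinity if $|I|$ is odd. By the first induction, $Z_I/G_I$ is bounded below by a positive constant. Thus $w=G_Iu/Z_I$ tends to zero at $\partial\Sigma$, and

$$\frac\kappa4\partial_j^2w+\frac\kappa2(\partial_j\log Z_I)\,\partial_jw+\sum_{k\in I\setminus\{j\}}\frac{\partial_kw}{y_k-y_j}=0.$$

We eliminate the derivatives in the two end points by translation invariance and homogeneity, and we sum over the remaining $j$. This gives an elliptic equation on $\Sigma$ whose zeroth-order coefficient is

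$$\nu\sum_j\bigg(\frac1{y_j}+\frac1{1-y_j}\bigg)\le0.$$

The strong maximum principle [23] forces $w=0$, a contradiction. ∎

## IV. A comparison principle for crossing weights

For a switch, we label the vertices so that $A<B<C<D$, as fact (c) allows. We write $\chi=\chi_{abcd}$ for the core cross-ratio and set

$$Z=\Pi_\alpha+\Pi_\beta,\qquad U=\frac{\Pi_\alpha}Z,\qquad W=\frac1Z\sum_\varsigma\Pi_\varsigma\ge1.$$

Both $U$ and $W$ are Möbius invariant and are annihilated by

$$\mathcal L_j=Z^{-1}\mathcal D_jZ=\frac\kappa4\partial_j^2+\frac\kappa2(\partial_j\log Z)\,\partial_j+\sum_{k\ne j}\frac{\partial_k}{x_k-x_j}.\tag{9}$$

Because $\mathcal D_j$ is Möbius covariant, the sign of $\mathcal L_j\psi$ is well defined on $\mathcal M_N$ for every invariant $\psi$.

### A. Boundary values

A *quadruple* is an element of $A\times B\times C\times D$. The endpoints of a nest arc form a quadruple with the two core vertices not adjacent to that nest. We call the arc *collapsed* at $x\in\overline{\mathcal M}_N$ if the cross-ratio of this quadruple is $\infty$ for the nests $AB$ and $CD$, or $0$ for the nests $BC$ and $DA$.

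**Lemma 4.** *Suppose that $\hat\Pi_\alpha(x)+\hat\Pi_\beta(x)>0$ at $x\in\overline{\mathcal M}_N$. Then $U(x)=1$ if $\chi=\infty$, and $U(x)=0$ if $\chi=0$. Otherwise, deleting all collapsed arcs leaves a non-degenerate polygon with the same value of $U$.*

*Proof.* If $\chi=\infty$, then $x$ lies on a face that separates $\{a,b\}$ from $\{c,d\}$. The connectivity $\beta$ cuts it at least twice, so $\hat\Pi_\beta(x)=0$. The case $\chi=0$ is symmetric.

Now let $0<\chi<\infty$ and $x\in F_I$. Exchanging $I$ and $I^c$ if necessary, we may assume that $I$ contains at most one core vertex. Then $\alpha$ and $\beta$ cut $I$ equally often, and so at most once by proposition 3. Hence at least one arc lies inside $I$. The arcs inside $I$ are innermost arcs of their nests, and they are collapsed.

The factors $\hat\Pi_{\alpha|I}$ and $\hat\Pi_{\beta|I}$ agree on $F_I$ and cancel from $U$. So deleting these arcs preserves both $U$ and the hypothesis of the lemma. We repeat until the polygon is non-degenerate, at which point no collapsed arc remains. ∎

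### B. Comparison of two polygons

Now consider two switches, possibly of different sizes, with configurations $x$ and $x'$. We identify their cores, and we identify their nest arcs from the outermost inward. We write $x\preceq x'$ if:

1. the nests $AB$ and $CD$ are no larger for $x'$ than for $x$;
2. the nests $BC$ and $DA$ are no larger for $x$ than for $x'$;
3. each quadruple common to both has a cross-ratio at $x'$ at least as large as at $x$.

For a single switch, the inequalities $\sigma_k(x'_k-x_k)\ge0$ for all $k$ imply $x\preceq x'$.

**Proposition 5.** *If $x\preceq x'$, then $U(x)\le U'(x')$.*

*Proof.* We use induction on the total number of nest arcs in the two switches. Suppose that the claim fails. Then for small $\delta>0$, the function

$$H(x,x')=U'(x')-U(x)+\delta W(x)+\delta W'(x')$$

has a negative infimum $\mu$ over ordered pairs. Let $K$ be the set of ordered pairs, modulo Möbius maps, with $H\le\mu/2$.

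*Step 1: $K$ is compact.* Let $(x,x')$ be a limit point of $K$ in the compactifications. Both $W$ and $W'$ are at most $1/\delta$ on $K$. By proposition 3, lemma 4 therefore applies to $x$ and $x'$, and $U'(x')<U(x)$. This excludes $\chi(x)=0$ and $\chi(x')=\infty$. Since $\chi(x)\le\chi(x')$, both core cross-ratios are finite and positive.

By condition 3, a common $AB$ or $CD$ arc that is collapsed at $x$ is collapsed at $x'$. Likewise, a common $BC$ or $DA$ arc that is collapsed at $x'$ is collapsed at $x$. So deleting all collapsed arcs leaves an ordered pair of non-degenerate polygons with $U'<U$. By the induction hypothesis, no arc was deleted. Hence $(x,x')\in K$.

*Step 2: a strict inequality.* Let $\phi$ be the sum of the logarithms of the cross-ratios of all quadruples. Then $\sigma_j\partial_j\phi>0$ for every $j$. For large $M$, it follows that

$$\mathcal L_je^{M\phi}=e^{M\phi}\Big(M\mathcal L_j\phi+\frac\kappa4M^2(\partial_j\phi)^2\Big)>0$$

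on $K$ for all $j$, and likewise for the primed switch. We set

$$\Psi=-U+\delta W-\eta e^{M\phi},\qquad \Psi'=U'+\delta W'-\eta e^{M\phi'}.$$

For small $\eta>0$, the minimum of $\Psi(x)+\Psi'(x')$ over $K$ is attained where $H<\mu/2$. It is therefore a local minimum among all ordered pairs. At this pair,

$$\mathcal L_j\Psi(x)<0\quad\text{and}\quad\mathcal L'_j\Psi'(x')<0\qquad\text{for all }j.\tag{10}$$

The next two steps contradict (10).

*Step 3: the switches differ.* Suppose that a vertex $j$ belongs only to $x$. It lies in the nest $AB$ or $CD$, inside all common arcs. The order does not constrain $x_j$, so $\partial_j\Psi=0$ and $\partial_j^2\Psi\ge0$.

Now move each other point with velocity $1/(x_k-x_j)$. The logarithm of the cross-ratio of a common quadruple $k_1<k_2<k_3<k_4$ changes at the rate

$$x_{k_3k_1}\,x_{k_4k_2}\Big/\prod_{i=1}^4(x_{k_i}-x_j).\tag{11}$$

This is negative, so the motion preserves the order and cannot decrease $\Psi$ to first order. Hence $\mathcal L_j\Psi\ge0$, contrary to (10). If $j$ belongs only to $x'$, then it lies in the nest $BC$ or $DA$. The rate (11) is then positive, and we find $\mathcal L'_j\Psi'\ge0$ in the same way.

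*Step 4: the switches coincide.* If every inequality in condition 3 is strict, then $x$ is an unconstrained local minimum of $\Psi$, contrary to (10).

Otherwise, some quadruple has the same cross-ratio at $x$ and $x'$. We apply a Möbius map to $x'$ so that these four points coincide with those of $x$. Replacing one of the four by another vertex $k$ of the same block, condition 3 gives

$$\sigma_k(x'_k-x_k)\ge0\qquad\text{for all }k.\tag{12}$$

In particular, points of $A$ move toward $B$ and points of $D$ move toward $C$, so $x'$ still lies in $\Omega$. Since $U(x')<U(x)$, inequality (12) is strict at some vertex $j$. Both $x_j$ and $x'_j$ may then vary freely, so

$$\partial_j\Psi=\partial_j\Psi'=0,\qquad\partial_j^2\Psi\ge0,\qquad\partial_j^2\Psi'\ge0.\tag{13}$$

Call $k$ *tight* if $x_k=x'_k$. No tight point lies between $x_j$ and $x'_j$, and $\sigma$ changes sign only three times along the line. So there is a polynomial $q$ of degree at most three with sign $\sigma_k$ at each tight $x_k$, and with sign $\sigma_j$ at $x_j$ and $x'_j$. We write

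$$\frac{q(z)}{(z-x_j)(z-x'_j)}=\lambda(z)+\frac{\tau'}{z-x'_j}-\frac{\tau}{z-x_j},\qquad \tau=\frac{q(x_j)}{x'_j-x_j}>0,\quad \tau'=\frac{q(x'_j)}{x'_j-x_j}>0,$$

where $\lambda$ is affine. We move the two configurations with velocities

$$v_k=\frac{\tau}{x_k-x_j},\qquad v'_k=\frac{\tau'}{x'_k-x'_j}+\lambda(x'_k)\qquad(k\ne j),$$

and $v_j=0$, $v'_j=\lambda(x'_j)$. Then $\sigma_k(v'_k-v_k)>0$ at every tight $k$, so (12) persists for a short time. Hence the derivative of $\Psi+\Psi'$ along this motion is non-negative. The affine field $\lambda$ contributes nothing, by Möbius invariance. With (13), we obtain

$$\tau\,\mathcal L_j\Psi(x)+\tau'\mathcal L'_j\Psi'(x')\ge0,$$

contrary to (10). ∎

### C. Strict monotonicity

*Proof of theorem 2.* Let $U_k=\partial_kU$. Proposition 5 gives $\sigma_kU_k\ge0$ for all $k$. Suppose that $U_j(x)=0$. Then $x$ minimizes $\sigma_jU_j$, so $\nabla U_j=0$ and $\sigma_j\partial_j^2U_j\ge0$ there. The equation $\mathcal L_jU=0$ and its $x_j$-derivative give

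$$\sum_{k\ne j}\frac{U_k}{x_k-x_j}=0,\qquad\sum_{k\ne j}\frac{U_k}{(x_k-x_j)^2}=-\frac\kappa4\partial_j^2U_j.$$

Invariance gives $\sum U_k=\sum x_kU_k=0$. Take a cubic $q$ with $\sigma_kq(x_k)>0$ for all $k$, and expand it about $x_j$. These four identities yield

$$\sum_{k\ne j}\frac{q(x_k)U_k}{(x_k-x_j)^2}=-\frac\kappa4q(x_j)\,\partial_j^2U_j\le0.$$

Every term on the left is non-negative, so $\nabla U(x)=0$.

Now let $Y=\sum_k\sigma_kU_k=\sum_k|U_k|$. The operator $\mathcal L=\sum_j\mathcal L_j$ is a multiple of the Laplacian plus a smooth drift. Differentiating $\mathcal LU=0$ shows that, locally, $\mathcal LY\le\text{const}\cdot Y$. Since $Y\ge0$ and $Y(x)=0$, the strong maximum principle gives $Y\equiv0$. Then $U$ is constant, contrary to fact (a). ∎

### D. Uniform limits

**Lemma 6.** *If the nest $AB$ is empty, then $\Pi_\alpha/\Pi_\beta\to\infty$ as $\chi\to\infty$, uniformly in the other points. If the nest $BC$ is empty, then $\Pi_\alpha/\Pi_\beta\to0$ uniformly as $\chi\to0$.*

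*Proof.* Rotating the core labels turns the second claim into the first. By proposition 5, deleting the nests $BC$ and $DA$ can only decrease the ratio, so we assume that these are empty too.

We place the core at $0,\tau,1,2$, so that $\chi\to\infty$ means $\tau\to0$. Set $g=4/\kappa$ and $f_\varsigma=\Pi_\varsigma\prod_{j<k}x_{kj}^{-g/2}$. By theorem 2, moving all of $C$ to $1$ and all of $D$ to $2$ can only decrease the ratio. Lemma A3 lets us pass to this limit:

$$\frac{\Pi_\alpha}{\Pi_\beta}(x)\ge\frac{f_\alpha}{f_\beta}(x^\tau),\qquad x^\tau=(0,\tau,1,\dots,1,2,\dots,2).$$

Because $\{1,2\}\notin\beta$, the same lemma shows that $f_\beta(x^\tau)$ stays bounded as $\tau\to0$. It remains to show that $f_\alpha(x^\tau)\to\infty$.

Let $p$ be the KZ solution that corresponds to $\Pi_\alpha$ in lemma A1, and let $x_3,\dots,x_{2N}$ range near their values in $x^\tau$. Then $\tilde p=\tau^{2g}p$ is bounded at $\tau=1/2$ by lemma A3, and (A1) gives

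$$\partial_\tau\tilde p=\big[g(1+s_{12})/\tau+O(1)\big]\tilde p$$

uniformly. Since $1+s_{12}$ is positive semidefinite, $\tilde p$ stays bounded as $\tau\downarrow0$. Its $s_{12}$-even part then tends to zero, and its odd part has a bounded derivative. So $\tilde p$ converges uniformly.

By (A3) with $J=\emptyset$, the function $\tau^{2g}\partial_\tau f_\alpha$ converges uniformly. Because $2g>1$, so does $\tau^{2g-1}f_\alpha$. Fact (b) and continuity identify the limit as

$$f_{\alpha\setminus\{1,2\}}(x_3,\dots,x_{2N})\prod_{k\ge3}x_k^{-g}.$$

By lemma A3, this is positive at $(1,\dots,1,2,\dots,2)$. Hence $f_\alpha(x^\tau)\to\infty$. ∎

## V. Proof of the inversion theorem

We place $x_1=0$ and $x_{N+1}=\infty$, and we write $\ell_k=|x_k|$ for the other vertices. Then $\mathcal M_N$ is the convex cone

$$0<\ell_2<\dots<\ell_N,\qquad0<\ell_{\bar2}<\dots<\ell_{\bar N},$$

modulo scaling. For $2\le r\le N$, we define

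$$R_r=\Pi_{\rho_{r-1}}/\Pi_{\rho_r},\qquad R_{\bar r}=\Pi_{\bar\rho_{r-1}}/\Pi_{\bar\rho_r}.$$

The pair $(\rho_{r-1},\rho_r)$ is a switch with core $(r-1,r,r+1,\bar r)$, empty nests $AB$ and $BC$, and blocks

$$A=\{1,\dots,r-1\},\quad B=\{r\},\quad C=\{r+1,\dots,N+1\},\quad D=\{N+2,\dots,2N\}.$$

Similarly, $(\bar\rho_r,\bar\rho_{r-1})$ is such a switch, with core $(\bar r-1,\bar r,\bar r+1,r)$ and $D=\{2,\dots,N\}$. In both cases, theorem 2 says that

$$\partial R_j/\partial\ell_k>0\qquad\text{for }k\ne j.\tag{14}$$

**1. $\Phi$ is injective.** Given two polygons, we rescale one so that $\min_k\ell'_k/\ell_k=1$, with the minimum attained at $j$. Along the segment from $\ell$ to $\ell'$, the coordinate $\ell_j$ is fixed and no coordinate decreases. By (14), $R_j(\ell')>R_j(\ell)$ unless $\ell'=\ell$.

**2. $\Phi$ is a local diffeomorphism.** Let $v$ be a tangent vector that is not a multiple of $\ell$. After subtracting such a multiple, we have $v\ge0$, $v\ne0$, and $v_j=0$ for some $j$. Then $dR_j(v)>0$. So $d\Phi$ is injective, and both spaces have dimension $2N-3$. The map is analytic by lemma A1.

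**3. The image lies in $\mathcal K_N$.** For $1<i<N$, let $I_i=\{\bar\imath,\dots,2N,1,\dots,i\}$. Every element of $\mathcal R$ cuts $I_i$ exactly once. The arcs of $\rho_i$ inside $I_i$ are those of $\rho_N$, and its arcs inside $I_i^c$ are those of $\rho_1$. For $\bar\rho_i$, the roles of $\rho_1$ and $\rho_N$ are exchanged. Proposition 3 therefore gives

$$\hat\Pi_{\rho_i}\hat\Pi_{\bar\rho_i}=\hat\Pi_{\rho_1}\hat\Pi_{\rho_N}\qquad\text{on }F_{I_i}.\tag{15}$$

Now consider

$$Q_i=\frac{\Pi_{\rho_1}\Pi_{\rho_N}}{\Pi_{\rho_i}\Pi_{\bar\rho_i}}=\prod_{r=2}^iR_rR_{\bar r}.$$

We multiply all $\ell_k$ with $k\notin I_i$ by $s\ge1$. By (14), $Q_i$ increases strictly with $s$. As $s\to\infty$, the polygon tends to a point that lies on $F_{I_i}$ and on no other face. The four factors in (15) are positive there, so $Q_i\to1$. Hence $Q_i<1$, which is (3).

**4. The image is closed in $\mathcal K_N$.** Suppose that $\Phi$ converges in $\mathcal K_N$ along a sequence tending to a boundary point $x$ of $\overline{\mathcal M}_N$. Every $R_j$ has a finite positive limit. By lemma 6, none of the $2N-2$ core cross-ratios degenerates at $x$.

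Up to reflection and complementation, every face other than the $F_{I_i}$ has one of the forms

$$I=\{i+1,\dots,k\}\ \ (1\le i,\ i+2\le k\le N),\qquad I=\{\bar k,\dots,2N,1,\dots,i\}\ \ (1\le i<k\le N).$$

Each of these splits the core of $R_{i+1}$ into two pairs. So $x$ lies only on faces $F_{I_i}$. By proposition 3, $\hat\Pi_\varsigma(x)>0$ for all $\varsigma\in\mathcal R$. Then (15) gives $Q_i\to1$ for some $i$, contradicting convergence in $\mathcal K_N$.

The set $\mathcal K_N$ is connected, because it is convex in the coordinates $\log w_\varsigma$. The image of $\Phi$ is non-empty, open, and closed in it, so $\Phi$ is onto. This proves theorem 1. ∎

## VI. The rectangle and the hexagon

For $N=2$, the set $\mathcal R$ contains both connectivities and (3) is empty. Theorem 1 then recovers the familiar fact that the rectangle crossing probability takes each value in $(0,1)$ exactly once.

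For $N=3$, we fix the odd sides and label the connectivities as in [3]. In $\varsigma=1$, one cluster joins all three fixed sides. In $\varsigma=5$, no two of them are joined. In $\varsigma\in\{2,3,4\}$, exactly two are joined. Then $\rho_2$ and $\bar\rho_2$ are the first and fifth connectivities, while $\rho_1$ and $\rho_3$ are two of the other three.

With mutual wiring ($\vartheta=1$), the powers of $n$ cancel from (3). Using the rotations in fact (c), we obtain

$$P_{1|1}\,P_{5|1}>P_{\varsigma|1}\,P_{\varsigma'|1}\qquad\text{for distinct }\varsigma,\varsigma'\in\{2,3,4\},$$

for every $\kappa\in(8/3,8)$ and every hexagon. Conversely, fix $\varsigma$ and $\varsigma'$. Any four positive numbers that obey this inequality are proportional to the corresponding probabilities of exactly one conformal hexagon.

The case $\kappa=4$ gives a check of theorem 2. By facts (a) and (b), for signs $e_j=\pm1$ with zero sum, the solution $\prod_{j<k}x_{kj}^{e_je_k/2}$ (see [6]) is the sum of those $\Pi_\varsigma$ whose arcs all join opposite signs. This gives

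$$\frac{\Pi_{\rho_1}}{\Pi_{\rho_1}+\Pi_{\rho_2}}=\frac{x_{32}\,x_{42}\,x_{51}\,x_{61}}{x_{31}\,x_{41}\,x_{52}\,x_{62}}.$$

The derivatives of the right side have the signs $(+,-,+,+,-,-)$, as theorem 2 requires.

## VII. Summary

We have shown that the crossing formula (1) loses no information about the polygon. For all $N\ge2$ and $\kappa\in(0,8)$, the ratios of $2N-2$ explicit crossing weights identify the space of conformal polygons with the region (3). The main step is proposition 5, which compares two polygons, possibly with different numbers of sides, directly through the null-state equations. In particular, the limiting crossing probabilities of triangular-lattice site percolation, the Ising model, and the FK-Ising model are complete conformal invariants of a polygon. We have not found a closed formula for the inverse map.

## Appendix: Crossing weights and the KZ equations

We set $g=4/\kappa>1/2$ and $\Delta=\prod_{j<k}x_{kj}$. Let $V$ be the span of the polynomials $\prod_{\{j,k\}}(y_k-y_j)$, one for each pairing of $\{1,\dots,2N\}$. It is classical that the non-crossing pairings give a basis, so $\dim V=C_N$. Every $q\in V$ is affine in each variable and satisfies

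$$\sum_k\partial_kq=0,\qquad\sum_ky_k\partial_kq=Nq,\qquad\sum_ky_k^2\partial_kq=q\sum_ky_k.$$

Let $s_{jk}$ exchange $y_j$ and $y_k$. These involutions are symmetric for the inner product in which the monomials are orthonormal. The KZ equations for $p(x;\cdot)\in V$ are

$$\frac{\partial p}{\partial x_j}=-g\sum_{k\ne j}\frac{(1-s_{jk})p}{x_j-x_k}.\tag{A1}$$

They are compatible [24], so their solutions on $\Omega$ form a space of dimension $C_N$. We let $p_J(x)$ be $\prod_{j\in J}\partial_{y_j}p(x;y)$ evaluated at $y=x$, and we write $f=p_\emptyset$.

**Lemma A1.** *The map $p\mapsto\Delta^{g/2}f$ is an isomorphism from the solutions of (A1) onto $\mathcal S_N$.*

*Proof.* If $q$ is affine in each variable, then

$$(1-s_{jk})q=(y_j-y_k)\delta_{jk}q,\qquad\delta_{jk}q=(\partial_j-\partial_k)q+(y_j-y_k)\partial_j\partial_kq,\tag{A2}$$

and $\delta_{jk}q$ does not depend on $y_j$ or $y_k$. The polynomial $q=\prod_{i\in J}\partial_{y_i}p$ is translation invariant, has degree $N-|J|$, and depends on $2N-|J|$ variables. For $j\notin J$, it follows that $\sum_{k\notin J\cup\{j\}}\delta_{jk}q=(N+1)\partial_jq$. Inserting (A2) into (A1), we find

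$$\partial_jp_J=\big[1-g(N+1-|J|)\big]p_{J\cup\{j\}}+g\sum_{k\in J}\frac{p_{(J\setminus\{k\})\cup\{j\}}-p_J}{x_j-x_k}.\tag{A3}$$

In the same way, using $\sum_{k\ne j}p_{\{j,k\}}=0$, we find $\partial_jp_{\{j\}}=-g\sum_{k\ne j}(p_{\{j\}}-p_{\{k\}})/(x_j-x_k)$. Equation (A3) gives $\partial_jf=[1-g(N+1)]p_{\{j\}}$, so

$$\partial_j^2f+g\sum_{k\ne j}\frac{\partial_jf-\partial_kf}{x_j-x_k}=0.\tag{A4}$$

Since $\mathcal D_j\Delta^{g/2}=0$, this is (2) for $\Delta^{g/2}f$.

The three identities for $V$ give Möbius covariance, because $1-g(N+1)+g(2N-1)/2=-2h$. The growth bound follows from Grönwall's inequality along segments from a base point, on which each $x_{kj}$ is monotone. So the map takes values in $\mathcal S_N$.

For $|J|<N$, the bracket in (A3) is at most $1-2g<0$. Thus $f\equiv0$ forces every $p_J\equiv0$, and so $p=0$. The map is injective, and it is onto by fact (a). ∎

**Lemma A2.** *Every $\hat\Pi_\varsigma$ has the expansion (6) on each cube $[0,L]^T$.*

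*Proof.* We apply $z\mapsto z/(1+z)$ to the configuration (5). Every difference $x_{kj}$ then equals $\prod_{I\ni j,k}t_I$ times a function that is analytic and positive on the cube. So (A1) takes the form $t_I\partial_{t_I}p=A_I(t)p$ with analytic $A_I$. The matrices $A_I(0)=-g\sum_{j<k\in I}(1-s_{jk})$ have real eigenvalues.

If the coefficients of such a system are holomorphic on a polydisc, then each solution is a finite sum of the form (6). The functions $f_{s,m}$ are holomorphic on that polydisc, and each $s_I$ differs from an eigenvalue of $A_I(0)$ by an integer (appendix B of [25]). We apply this after mapping a thin symmetric complex neighborhood of $[0,L]$ conformally onto a disc, fixing $0$ and preserving the real direction. Multiplication by $\Delta^{g/2}/G$ preserves the form (6). ∎

**Lemma A3.** *Let $x^*$ lie in the closure of $\Omega$ in $\mathbb R^{2N}$, and suppose that $\{j,j+1\}\notin\varsigma$ whenever $x^*_j=x^*_{j+1}$. Then the solution $p$ corresponding to $\Pi_\varsigma$ is analytic at $x^*$, and $f=\Delta^{-g/2}\Pi_\varsigma$ is positive there.*

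*Proof.* The residue of (A1) on the wall $x_j=x_{j+1}$ is $-g(1-s_{j,j+1})$, with eigenvalues $0$ and $-2g$. Its image is spanned by the pairings that contain $\{j,j+1\}$, so its kernel has dimension $C_N-C_{N-1}$.

No eigenvalue is a positive integer. So each vector in the kernel is the value, at a generic point of the wall, of exactly one solution that is analytic there. By uniqueness, this solution is invariant under simultaneously exchanging $x_j,x_{j+1}$ and $y_j,y_{j+1}$. Its limit in fact (b) vanishes, since $2h+g/2>0$. Counting dimensions, these solutions correspond exactly to the span of the $\Pi_\varsigma$ with $\{j,j+1\}\notin\varsigma$.

Let $\mathfrak S$ be the group of permutations that fix $x^*$. Take a small complex ball around $x^*$, remove the walls, and divide by $\mathfrak S$. The system (A1) descends to this quotient. Its fundamental group is a product of braid groups, generated by half-turns around the walls just considered. Each half-turn fixes $p$. So $p$ is single-valued, $\mathfrak S$-equivariant, and analytic across generic points of every wall. By Hartogs' theorem, it is analytic on the ball.

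Thus $f$ is analytic and $\mathfrak S$-symmetric, and it is non-negative at real points near $x^*$. Let $f_0(y)\ge0$ be its lowest nonzero homogeneous Taylor term at $x^*$. Let $\omega=\prod|y_j-y_k|^{2g}$, with the product over pairs $j<k$ such that $x^*_j=x^*_k$. Summing the leading order of (A4) over $j$ gives $\operatorname{div}(\omega\nabla f_0)=0$. The divergence theorem on the unit ball then gives

$$(\deg f_0)\int_{|y|=1}\omega f_0=0.$$

The integral is positive, so $\deg f_0=0$. That is, $f(x^*)>0$. ∎
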